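\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Three equal differences of fourth powers\\ and rational curves on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\begin{document}

\maketitle

\begin{abstract}
Euler found polynomials that express the same quantity as a difference of two fourth powers in two ways. For three ways, infinitely many primitive integer solutions are known, but finding a parametric solution has remained an open problem. We solve this problem with explicit polynomials of degree 44, and prove that there are infinitely many other parametric solutions. They come from rational curves on a K3 surface, which is fibred by biquadratic curves carrying a Quispel--Roberts--Thompson (QRT) map of period three. As a by-product we obtain a solution of Euler's equation $A^4+B^4=C^4+D^4$ of even degree 40, where the smallest even degree found previously was 74. The explicit construction also applies to a two-parameter family of binary quartic forms.
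\end{abstract}

\section{Introduction}

The identity
$$
158^4-134^4=133^4-59^4
$$
is the smallest nontrivial instance of the equation
\begin{equation}\label{euler}
A_1^4-B_1^4=A_2^4-B_2^4,
\end{equation}
which is more often written as an equality between two sums of fourth powers. Euler solved (\ref{euler}) in polynomials of degree 7 \cite{dickson}, and many more polynomial solutions have been obtained since \cite{lander,zajta}.

Much less is known about the chain of length three,
\begin{equation}\label{chain}
A_1^4-B_1^4=A_2^4-B_2^4=A_3^4-B_3^4 .
\end{equation}
We call a solution of (\ref{euler}) or (\ref{chain}) \emph{nontrivial} if the common value is non-zero and the $A_i^4$ are distinct. An integer solution is \emph{primitive} if its entries have no common factor. A \emph{parametric solution} is a nontrivial solution in $\Z[t]$ whose ratios are not all constant. Its \emph{degree} is the largest degree of an entry once common factors have been removed. It is \emph{proper} if its ratios generate $\C(t)$, so that it does not arise by substitution from a solution of lower degree.

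The system (\ref{chain}) imposes two quartic conditions on only six unknowns, so one expects solutions to be rare. Two known examples are recalled in Table \ref{known}; for numerical work on these equations, see \cite{zajta} and Section D1 of \cite{guy}. Quartic chains were studied systematically by Choudhry and Wr\'oblewski \cite{cw}, and (\ref{chain}) is known to have infinitely many primitive nontrivial solutions. However, as Shabani-Solt and Sarlak point out in Section 4 of \cite{ss}, no parametric solution had been found.

\begin{table}[h!]
\begin{center}
\caption{Two known solutions of (\ref{chain}).}
\label{known}
\begin{tabular}{|r||r|r|r|r|r|r|}
\hline
 & $A_1$ & $B_1$ & $A_2$ & $B_2$ & $A_3$ & $B_3$\\
\hline\hline
I & 335084 & 296668 & 265076 & 93436 & 264047 & 1169\\
\hline
II & 401168 & 17228 & 415137 & 248289 & 421296 & 273588\\
\hline
\end{tabular}
\end{center}
\end{table}

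Our first result supplies such a solution. To state it, write $[a_0,\ldots,a_r]$ for the binary form $\sum_j a_jc^{r-j}s^j$, and let an asterisk denote the interchange of $c$ and $s$. Define
\begin{equation}\label{forms}
\begin{aligned}
d_0&=[-2,2,-3,1,-2,1],\qquad d_1=d_0^*,\qquad d_2=[1,0,2,2,0,1],\\
M_1&=[1,-2,1,-2,2,0,2,0,1],\qquad M_2=M_1^*,\qquad M_3=[5,-6,11,-6,5],\\
N_1&=[1,-2,8,-14,30,-34,47,-46,54,-42,40,-26,14,-4,1],\qquad N_2=N_1^*,\\
N_3&=[1,-2,7,-10,20,-28,37,-32,37,-28,20,-10,7,-2,1].
\end{aligned}
\end{equation}

\begin{thm}\label{main}
Let $c=2t$, $s=t^2-1$, $h=t^2+1$, and set
\begin{equation}\label{uv}
\begin{aligned}
u_1&=cs(c-s)^2d_1d_2M_1, &\qquad v_1&=hcs\,d_0N_1,\\
u_2&=cs(c-s)^2d_0d_2M_2, &\qquad v_2&=hcs\,d_1N_2,\\
u_3&=c^4s^4d_0d_1M_3, &\qquad v_3&=h(c-s)^2d_2N_3 .
\end{aligned}
\end{equation}
Then $A_i=u_i+v_i$, $B_i=u_i-v_i$ is a proper parametric solution of (\ref{chain}), of degree $44$.
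\end{thm}

For instance, $t=2$ gives
\begin{align*}
&197439303226500^4-195739580928660^4\\
&\qquad=91358620553628^4-65140669776372^4\\
&\qquad=88493834711375^4-55764849699505^4 .
\end{align*}

The polynomials (\ref{uv}) describe a curve on the surface
\begin{equation}\label{surf}
\cS:\qquad x_1^2+x_2^2+x_3^2=q^2+3,\qquad x_1x_2x_3=q^2+1,
\end{equation}
which is birational to a K3 surface. Each real point of $\cS$ with $q\neq0$ yields a solution of (\ref{chain}), namely
\begin{equation}\label{map}
A_i=m_i+n_i,\quad B_i=m_i-n_i,\qquad\text{where}\qquad m_i=\frac{x_i-x_jx_l}{q},\quad n_i=x_i
\end{equation}
and $\{i,j,l\}=\{1,2,3\}$. Our second result shows that this surface is rich in rational curves and rational points.

\begin{thm}\label{dense}
The system (\ref{chain}) has infinitely many parametric solutions whose images in $\Proj^5$ are distinct curves. They arise via (\ref{map}) from rational curves whose union is Zariski dense in $\cS$. Moreover, every real point of $\cS$ with $q\neq 0$ is a limit of rational points of $\cS$.
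\end{thm}

Theorem \ref{main} has two further consequences. The first is a power lower bound for the number of solutions. (Finitely many elliptic curves can only contribute a power of a logarithm.)

\begin{cor}\label{count}
For large $X$, the number of primitive nontrivial solutions of (\ref{chain}) with all $|A_i|,|B_i|\leq X$ is at least a positive constant times $X^{1/22}$.
\end{cor}

The second concerns Euler's equation itself. For a long time all its known parametric solutions had odd degree \cite{guy,choudhry}. Choudhry and Shamsi Zargar \cite{cz} found solutions of degrees 74, 88 and 132, and asked for the least possible even degree.

\begin{cor}\label{even}
After division by $cs$, the polynomials $A_1,B_1,A_2,B_2$ in Theorem \ref{main} form a proper parametric solution of (\ref{euler}) of degree $40$.
\end{cor}

The paper is organized as follows. In Section 2 we relate the surface to collinear points on a cubic, and reduce the problem to finding completely split fibres of a rational function of degree three. We then produce one such fibre in closed form. It costs nothing to do this for a more general quartic form. The results above are proved in Section 3, and Section 4 records what the construction gives for other forms. The last section lists some questions that remain open.

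\section{Collinear triples and a QRT map}

Fix $\al,\be\in\Q$ with $\be\neq0$, and put
$$
F(m,n)=mn(m^2+\al mn+\be n^2),\qquad g(w)=w^2+\al w+\be .
$$
Since
\begin{equation}\label{eight}
(m+n)^4-(m-n)^4=8mn(m^2+n^2),
\end{equation}
differences of fourth powers correspond to $(\al,\be)=(0,1)$.

\subsection{A surface of collinear triples}

Consider the surface
\begin{equation}\label{gensurf}
\cS_{\al,\be}:\qquad x_1^2+x_2^2+x_3^2=3+2\al q+\be q^2,\qquad x_1x_2x_3=1+\al q+\be q^2,
\end{equation}
so that $\cS=\cS_{0,1}$. We write $e=1+\al q+\be q^2$.

\begin{lem}\label{equal}
At a point of $\cS_{\al,\be}$ with $qe\neq0$, define $m_i,n_i$ as in (\ref{map}). Then
\begin{equation}\label{Fchain}
F(m_1,n_1)=F(m_2,n_2)=F(m_3,n_3).
\end{equation}
\end{lem}

\begin{proof}
Let $\nu=x_i^2$, which is non-zero. The definition of $m_i$ gives
\begin{equation}\label{line}
q\,m_in_i=\nu-e .
\end{equation}
Hence
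\begin{align*}
q^3\nu F(m_i,n_i)&=(\nu-e)\big((\nu-e)^2+\al q\nu(\nu-e)+\be q^2\nu^2\big)\\
&=e(\nu-e)\big(\nu^2-(2+\al q)\nu+e\big)\\
&=e\big(\nu^3-(e+2+\al q)\nu^2+(3+\al q)e\nu-e^2\big).
\end{align*}
By (\ref{gensurf}), the three numbers $x_i^2$ are the roots of $\nu^3-(e+2+\al q)\nu^2+\sigma\nu-e^2$, where $\sigma=\sum_{j<l}x_j^2x_l^2$. Therefore $q^3F(m_i,n_i)=e\big((3+\al q)e-\sigma\big)$, which does not depend on $i$.
\end{proof}

\begin{remark}
A representation $F(m,n)=N$ gives the point $(\xi,\eta)=(m/n,1/n^2)$ on the cubic $N\eta^2=\xi g(\xi)$, and (\ref{line}) says that our three points lie on the line $q\xi+e\eta=1$. The classical construction of three right triangles with equal area, which goes back to Diophantus \cite{dickson}, amounts to using a horizontal line when $g(\xi)=\xi^2-1$. This is not available for fourth powers, because $\xi^3+\xi$ is monotonic.

Up to signs and scaling, both solutions in Table \ref{known} come from points of $\cS$, as shown in Table \ref{points}. So equivalent conditions may well be implicit in earlier work, and we claim novelty only for the results on curves and density.
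\end{remark}

\begin{table}[h!]
\begin{center}
\caption{The points of $\cS$ that give the solutions in Table \ref{known}.}
\label{points}
\begin{tabular}{|r||r|r|r|r|r|}
\hline
 & $p$ & $px_1$ & $px_2$ & $px_3$ & $pq$\\
\hline\hline
I & 17248 & 105292 & 59752 & 43813 & 125235\\
\hline
II & 93852 & 209198 & 331713 & 347442 & 498085\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{remark}\label{k3}
The closure of $\cS$ in $\Proj^4$ is the intersection of the quadric $\sum x_i^2=3p^2+q^2$ with the cubic $x_1x_2x_3=p^3+pq^2$. On this intersection the two gradients are proportional only at the four points with $p=1$, $q=0$, $x_i=\pm1$. These are permuted by even sign changes of the $x_i$. At $x_i=1$ the tangent cone is $\sum y_i=q^2+2\sum y_i^2=0$, where $y_i=x_i-1$, so all four are ordinary double points. Thus the closure is normal and irreducible, and its minimal resolution is a K3 surface.
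\end{remark}

\subsection{A pencil of biquadratic curves}

We cut the surface with the hyperplanes
\begin{equation}\label{plane}
x_1+x_2+x_3+1=kq .
\end{equation}
Set $\mu=(k^2-\be)/2$, and define
\begin{equation}\label{PD}
P(w)=w^3-kw^2+\mu w,\qquad D(w)=g(w)+w^2-kw+\mu,\qquad \phi(w)=\frac{D(w)}{P(w)} .
\end{equation}

\begin{lem}\label{fibre}
Let $q\neq0$ and $x_i=qw_i-1$. Then (\ref{gensurf}) and (\ref{plane}) hold if and only if
\begin{equation}\label{split}
(w-w_1)(w-w_2)(w-w_3)=P(w)-q^{-1}D(w).
\end{equation}
In that case, provided that $P(w_i)\neq0$,
\begin{equation}\label{mnw}
m_i=k-\frac{\be+\mu}{w_i},\qquad n_i=\frac{g(w_i)}{w_i^2-kw_i+\mu}.
\end{equation}
\end{lem}

\begin{proof}
Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $w_i$. Then
$$
\sum x_i=qe_1-3,\qquad \sum x_i^2=(qe_1-1)^2+2-2q^2e_2,\qquad \prod x_i=q^3e_3-q^2e_2+qe_1-1 .
$$
Solving for $e_1,e_2,e_3$ in turn, we see that (\ref{plane}) and (\ref{gensurf}) are equivalent to
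$$
e_1=k+\frac2q,\qquad e_2=\mu+\frac{k-\al}{q},\qquad e_3=\frac{\be+\mu}{q},
$$
and this is (\ref{split}). Next, $x_i-x_jx_l=qe_1-2-q^2w_jw_l=q(k-qe_3/w_i)$, which gives $m_i$. Finally, $q=\phi(w_i)$, so $n_i=w_i\phi(w_i)-1$ has the stated form.
\end{proof}

We therefore need fibres of $\phi$ that consist of three rational points. These correspond to points on the symmetric biquadratic curve
\begin{equation}\label{curve}
\cC_k:\qquad \frac{P(w)D(w')-P(w')D(w)}{w-w'}=0
\end{equation}
in $\Proj^1\times\Proj^1$. The associated QRT map \cite{qrt} is $(w_1,w_2)\mapsto(w_2,w_3)$. It has period three, and it permutes the three representations in (\ref{Fchain}) cyclically.

\begin{lem}\label{smooth}
If $\phi$ has degree three and has four distinct critical points, then $\cC_k$ is a smooth irreducible curve of genus one.
\end{lem}

\begin{proof}
A singular point of $\cC_k$ off the diagonal would give two critical points in the same fibre of $\phi$, which is impossible in degree three. The curve meets the diagonal with total multiplicity four, at the critical points of $\phi$. When these are distinct the intersections are transversal, so they are smooth points too. A smooth curve of bidegree $(2,2)$ is irreducible of genus one.
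\end{proof}

\subsection{An explicit orbit of period three}

From now on we make the base change
\begin{equation}\label{conic}
k=c+s,\qquad c^2+s^2=\be .
\end{equation}
Then $\mu=cs$ and $P(w)=w(w-c)(w-s)$, so the poles of $\phi$ are rational. Let $K$ be the function field over $\Q$ of the conic in (\ref{conic}).

We identify the $w$-line with the projective line of triples $\ell=(\ell_0,\ell_1,\ell_2)$ having sum zero, by means of
$$
(\ell_0:\ell_1:\ell_2)=\big((c-s)w\,:\,s(w-c)\,:\,-c(w-s)\big).
$$
Conversely,
\begin{equation}\label{wl}
w=-\frac{cs\,\ell_0}{c\ell_1+s\ell_2},\qquad
w-c=-\frac{c(c-s)\ell_1}{c\ell_1+s\ell_2},\qquad
w-s=\frac{s(c-s)\ell_2}{c\ell_1+s\ell_2}.
\end{equation}
The indices of such triples are read modulo 3. Put
\begin{equation}\label{R}
R_0=(\be+cs)(c-s)^3,\qquad R_1=g(c)s^3,\qquad R_2=-g(s)c^3 .
\end{equation}

\begin{lem}\label{prod}
Let $\ell,\ell',\ell''$ be triples of non-zero elements of $K$, each with sum zero. If $\ell_i\ell'_i\ell''_i/R_i$ is independent of $i$, then $\phi$ takes the same value at the three corresponding points.
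\end{lem}

\begin{proof}
Let $\Phi(\ell)=\sum_iR_i\ell_{i+1}/\ell_i$. As functions of $w$, both $\Phi$ and $\phi$ have simple poles at $0,c,s$ and no others. The residues of $\phi$ there are
$$
\frac{\be+cs}{cs},\qquad \frac{g(c)}{c(c-s)},\qquad -\frac{g(s)}{s(c-s)},
$$
while those of $\Phi$ are
$$
-\frac{cs\,R_0}{c-s},\qquad -\frac{c(c-s)R_1}{s},\qquad -\frac{s(c-s)R_2}{c}.
$$
It follows from (\ref{R}) that $\Phi+c^2s^2(c-s)^2\phi$ has no poles, and so does not depend on $w$.

Since $\ell$ and $\ell'$ have sum zero, the minor $\delta=\ell_{i+1}\ell'_i-\ell_i\ell'_{i+1}$ is the same for all $i$. Thus
$$
\Phi(\ell)-\Phi(\ell')=\delta\sum_i\frac{R_i}{\ell_i\ell'_i}.
$$
By hypothesis the sum on the right is a multiple of $\sum_i\ell''_i=0$. Hence $\Phi(\ell)=\Phi(\ell')$, and by symmetry this also equals $\Phi(\ell'')$.
\end{proof}

\begin{propn}\label{orbit}
Let $d_i=R_{i+2}-R_i$. Let $w_1,w_2,w_3$ be obtained by (\ref{wl}) from the triples
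\begin{equation}\label{triples}
(d_0,d_1,d_2),\qquad (d_1,d_2,d_0),\qquad (R_0d_2,R_1d_0,R_2d_1),
\end{equation}
respectively. Then (\ref{mnw}) defines a solution of (\ref{Fchain}) in $K$.

Moreover, choose $c_0\in\C$ with $c_0^2=\be$ and $g(c_0)\neq0$. Then at the point $(c,s)=(c_0,0)$ of the conic,
\begin{equation}\label{asym}
m_1\sim-\frac{\be}{2s},\qquad m_2\sim\frac{\be}{s},\qquad
n_1\sim-\frac{c_0}{s},\qquad n_2\sim\frac{c_0}{2s},\qquad n_3\sim-\frac{\be}{2s^2}.
\end{equation}
\end{propn}

\begin{proof}
The first two triples have sum zero. So does the third, because
$$\sum R_id_{i+2}=\sum R_i(R_{i+1}-R_{i+2})=0.$$
The product of the $i$th entries of the three triples is $R_i\,d_0d_1d_2$.

A suitable $c_0$ exists, since $g(c_0)+g(-c_0)=4\be\neq0$. The function $s$ is a local parameter at $(c_0,0)$, and there
$$
R_0\sim\be c_0^3,\qquad R_1\sim g(c_0)s^3,\qquad R_2\sim-\be c_0^3,\qquad (d_0,d_1,d_2)\sim\be c_0^3\,(-2,1,1).
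$$
In particular, no entry in (\ref{triples}) vanishes identically, so Lemma \ref{prod} applies. From (\ref{wl}) we find
$$
w_1\sim2s,\qquad w_2\sim-s,\qquad w_3-c\sim-\frac{2g(c_0)}{\be c_0}\,s^2 .
$$
So the $w_i$ are distinct elements of $K$, none of which is a pole of $\phi$. The common value $q=\phi(w_i)$ satisfies $q\sim-c_0/(2s^2)$. It is therefore non-constant, and $qe\neq0$.

Being three distinct roots of the monic cubic $P-q^{-1}D$, the $w_i$ satisfy (\ref{split}). Lemmas \ref{fibre} and \ref{equal} now give (\ref{Fchain}). Substituting the expansions of the $w_i$ into (\ref{mnw}) gives (\ref{asym}).
\end{proof}

\section{Proof of main results}

Throughout this section $(\al,\be)=(0,1)$, so that $e=q^2+1$. We begin with a test for nontriviality.

\begin{lem}\label{nontriv}
Take a point of $\cS$ over $\R$ or over $\Q(t)$ such that $q\neq0$ and $x_1^2,x_2^2,x_3^2$ are distinct. Then (\ref{map}) is a nontrivial solution of (\ref{chain}). The point can be recovered from the image of this solution in $\Proj^5$ by a fixed rational map.
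\end{lem}

\begin{proof}
It is a solution by Lemma \ref{equal} and (\ref{eight}). By (\ref{line}), the three quantities $A_i^2-B_i^2=4(x_i^2-e)/q$ are distinct. Both fields can be ordered, so $A_i^4=B_i^4$ would force $A_i^2=B_i^2$. This cannot hold for every $i$, so the common value is non-zero. Likewise, $A_i^4=A_j^4$ would imply $B_i^4=B_j^4$, and hence $A_i^2-B_i^2=A_j^2-B_j^2$. For the last statement, we have
$$
q=\frac{n_1^2-n_2^2}{m_1n_1-m_2n_2},\qquad
x_i=\frac{(q^2+1)(n_1^2+n_2^2+n_3^2)\,n_i}{(q^2+3)\,n_1n_2n_3},
$$
and these expressions are unchanged when all the $m_j,n_j$ are rescaled together.
\end{proof}

The degrees of our solutions depend on the following facts about the forms (\ref{forms}). We shall use the auxiliary forms
$$
U=c^2+cs+s^2,\qquad Q_1=[1,-1,1,-1,4,-2,1],\qquad Q_3=[1,-1,6,-5,7,-5,6,-1,1].
$$
Multiplying out, with $h^2=c^2+s^2$, one finds that $d_0+d_1+d_2=0$ and
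\begin{equation}\label{ids}
\begin{aligned}
Q_1&=cd_1+sd_2,\\
M_1&=cs(c+s)d_0+UQ_1,\\
N_1&=c^2s^2d_0^2+h^2Q_1^2,\\
(c-s)Q_3&=c^2(c^2+2s^2)d_1-s^2(2c^2+s^2)d_0,\\
c^2s^2M_3&=Q_3-(c+s)(c-s)^2d_2,\\
(2c^2+s^2)(c^2+2s^2)N_3&=U^2(c-s)^4d_2^2+h^2Q_3^2 .
\end{aligned}
\end{equation}

\begin{lem}\label{coprime}
The binary forms $d_1M_1$ and $d_0M_2$ are coprime. The four forms $u_1/(cs)$, $v_1/(cs)$, $u_2/(cs)$, $v_2/(cs)$ have no common zero on the complex projective conic $c^2+s^2=h^2$.
\end{lem}

\begin{proof}
We first show that the $d_i$ are pairwise coprime. A common zero of two of them is a zero of all three, and hence of both
$$
d_2=(c+s)\,[1,-1,3,-1,1]\qquad\text{and}\qquad d_1-d_0=(c-s)\,[3,-1,3,-1,3].
$$
The first form does not vanish at $c=s$, and the second does not vanish at $c=-s$. The span of the two quartics contains $c^4+s^4$, which has no real zeros, and $cs(c^2-3cs+s^2)$, which has only real zeros. So there is no common zero.

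Next, (\ref{ids}) gives $M_1\equiv U(c-s)d_1 \pmod{d_0}$. We have $d_0(1,1)=-3$, and $d_0(1,\omega)=-1-2\omega^2\neq0$ for a primitive cube root of unity $\omega$. So $M_1$ is coprime to $d_0$, and by symmetry $M_2$ is coprime to $d_1$. Furthermore,
$$
M_2-M_1=cs(c^4-s^4)(2c^2+cs+2s^2).
$$
At a zero of $M_1$ the ratio $c/s$ is an algebraic unit, which rules out the factors $cs$ and $2c^2+cs+2s^2$. The values of $M_1$ at $(1,1)$, $(1,-1)$ and $(1,\pm\mathrm{i})$ are $3$, $11$ and $1$. So $M_1$ and $M_2$ are coprime, and the first statement follows.

Consequently, a common zero of $u_1/(cs)$ and $u_2/(cs)$ has $c=s$ or $d_2=0$. In both cases $h\neq0$, since $d_2(1,\pm\mathrm{i})\neq0$. At $(c,s)=(1,1)$ we have $d_0N_1=-81$. At a zero of $d_2$ we have $cs\,d_0d_1\neq0$, and (\ref{ids}) and its image under the asterisk give
$$
N_1=c^2d_0^2\,(c^2+2s^2),\qquad N_2=s^2d_1^2\,(2c^2+s^2).
$$
These cannot both vanish. So in each case one of $v_1/(cs)$, $v_2/(cs)$ is non-zero.
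\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{even}]
Apply Proposition \ref{orbit} at the point $(c/h,s/h)$ of the unit circle. Up to the common factor $h^{-5}$, the quantities (\ref{R}) become
$$
R_0=U(c-s)^3,\qquad R_1=(2c^2+s^2)s^3,\qquad R_2=-(c^2+2s^2)c^3,
$$
and the differences $R_{i+2}-R_i$ are the forms $d_i$ in (\ref{forms}). By (\ref{wl}) and (\ref{ids}),
\begin{align*}
hw_1&=-\frac{cs\,d_0}{Q_1}, & (hw_1-c)(hw_1-s)&=-\frac{cs(c-s)^2d_1d_2}{Q_1^2},\\
hw_3&=\frac{U(c-s)^2d_2}{Q_3}, & (hw_3-c)(hw_3-s)&=\frac{c^2s^2(2c^2+s^2)(c^2+2s^2)d_0d_1}{Q_3^2},
\end{align*}
and $w_2=w_1^*$. In this notation (\ref{mnw}) reads
$$
hm_i=c+s-\frac{U}{hw_i},\qquad n_i=\frac{(hw_i)^2+h^2}{(hw_i-c)(hw_i-s)}.
$$
Using (\ref{ids}) again, we obtain
$$
m_1=\frac{M_1}{hcs\,d_0},\quad n_1=-\frac{N_1}{cs(c-s)^2d_1d_2},\quad
m_3=-\frac{c^2s^2M_3}{h(c-s)^2d_2},\quad n_3=\frac{N_3}{c^2s^2d_0d_1},
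$$
with $m_2=m_1^*$ and $n_2=n_1^*$. Multiplication by $hc^2s^2(c-s)^2d_0d_1d_2$ turns the three pairs $(m_i,n_i)$ into
$$
(u_1,-v_1),\qquad (u_2,-v_2),\qquad (-u_3,v_3).
$$
The form $F$ is odd in each variable, so the three values $F(u_i,v_i)$ are equal. By (\ref{eight}), this proves (\ref{chain}). The $n_i^2$ are distinct by (\ref{asym}), so Lemma \ref{nontriv} shows that the solution is nontrivial. (Up to sign, the changes of sign just made merely interchange $A_i$ and $B_i$ for all $i$.)

The four forms in Lemma \ref{coprime} have degree 20 in $(c,s,h)$ and no common zero on the conic. As polynomials in $t$ they are therefore coprime, with maximum degree 40. Since $v_3\neq0$ wherever $cs=0$, the six forms (\ref{uv}) of degree 22 also have no common zero on the conic. So the full solution has degree 44.

It remains to prove properness, and it is enough to do so for the first two pairs. Let $L\subset\C(t)$ be the field generated over $\C$ by the ratios of $u_1,v_1,u_2,v_2$, and let $r=[\C(t):L]$. Then $r$ divides 40. By Lemma \ref{coprime}, the function
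$$
\rho=\frac{u_2}{u_1}=\frac{d_0M_2}{d_1M_1}\in L
$$
has degree 13 in $c/s$, hence degree 26 in $t$. So $r$ also divides 26, and $r\leq2$.

Suppose that $r=2$, and let $\iota$ be the nontrivial automorphism of $\C(t)$ over $L$. The involution $\tau:t\mapsto-1/t$ sends $(c:s:h)$ to $(c:s:-h)$, and its fixed field is $\C(c/s)$. It maps $L$ to itself, so it commutes with $\iota$. Hence $\iota$ acts on $\C(c/s)$, and it fixes the function $\rho$ of odd degree, so this action is trivial. This forces $\iota=\tau$, which is absurd because $\tau$ changes the sign of $v_1/u_1\in L$. Thus $r=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Substitute $t=a/b$, with coprime integers $1\leq a,b\leq\kappa X^{1/44}$, into Theorem \ref{main}. Multiply by $b^{44}$ and divide by the greatest common divisor. For a small enough constant $\kappa>0$, all entries are at most $X$ in absolute value. The number of such $t$ is of order $X^{1/22}$. All but finitely many give nontrivial solutions, and each solution arises from at most 44 values of $t$.
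\end{proof}

To go further we use the group law on $\cC_k$. The critical points of $\phi$ are the roots of
\begin{equation}\label{V}
V=P'D-PD'=2w^4-2kw^3+(4+3\mu)w^2-2k(1+\mu)w+\mu(1+\mu).
\end{equation}

\begin{lem}\label{real}
The curve $\cC_k$ is smooth of genus one for $k=\sqrt2$ and for $-1<k<1$. In the latter range $\cC_k(\R)$ is a single circle.
\end{lem}

\begin{proof}
For all these $k$ we can solve (\ref{conic}) with $c,s$ real. The values of $D$ at the roots of $P$ are $1+cs$, $1+c^2$ and $1+s^2$. These are positive, so $\phi$ has degree three. By Lemma \ref{smooth}, it suffices for smoothness that $V$ has distinct roots.

When $k=\sqrt2$, setting $w=z/\sqrt2$ gives $4V=(z-1)(2z^3-2z^2+9z-3)$. The cubic factor has positive derivative on $\R$ and does not vanish at $z=1$. So the four roots are distinct.

When $|k|<1$ we have $-\frac12\leq\mu<0$, and so $V(0)<0$. Also $V''=24w^2-12kw+3k^2+5$ is positive on $\R$. Thus $V$ has two simple real roots and a pair of non-real roots, and $\cC_k$ is smooth. The roots of $V$ give the fixed points of the involution $(w,w')\mapsto(w',w)$. If we take a real fixed point as origin, this involution is multiplication by $-1$. So exactly two of the four points of order dividing 2 are real, which means that $\cC_k(\R)$ is connected.
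\end{proof}

Now parametrize the unit circle by $c=2t/(t^2+1)$, $s=(t^2-1)/(t^2+1)$. Then $k=c+s$ has degree two in $t$. By Lemma \ref{real}, the curve (\ref{curve}) becomes a smooth curve $\cC$ of genus one over $\Q(t)$. The poles of $\phi$ provide two rational points on it,
$$
\cO=(0,c),\qquad \cP=(0,s),
$$
and we take $\cO$ as the origin. The next argument is the ramification criterion for multisections used by Bogomolov and Tschinkel \cite{bt}.

\begin{lem}\label{nontors}
The point $\cP$ has infinite order in $\cC(\Q(t))$. Its specialization has infinite order for all but finitely many $t\in\Q$.
\end{lem}

\begin{proof}
At $t=1+\sqrt2$ we have $c=s$ and $k=\sqrt2$. By Lemma \ref{real} this is a place of good reduction, and $\cP$ reduces to $\cO$ there. Reduction at such a place is injective on torsion, because the residue characteristic is zero \cite[Proposition VII.3.1]{silverman}. Since $\cP\neq\cO$, it has infinite order.

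By Mazur's theorem \cite{mazur}, a rational torsion point on an elliptic curve over $\Q$ has order at most 12. Each of the sections $\cP,2\cP,\ldots,12\cP$ meets $\cO$ at only finitely many values of $t$, and the second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
For $(w_1,w_2)\in\cC$, set
\begin{equation}\label{back}
q=\phi(w_1),\qquad w_3=k+2/q-w_1-w_2,\qquad x_i=qw_i-1 .
\end{equation}
By Lemma \ref{fibre}, this defines a rational map from $\cC$ to $\cS$. The functions $q$ and $x_i^2-x_j^2$ (for $i\neq j$) are not identically zero on the irreducible curve $\cC$, because they are non-zero at the point constructed in Proposition \ref{orbit}. So they are finite and non-zero at all but finitely many of the points $n\cP$, $n\in\Z$, which are distinct by Lemma \ref{nontors}.

Each such multiple gives a point of $\cS(\Q(t))$, which is non-constant because $k$ is. By Lemma \ref{nontriv} it yields a parametric solution of (\ref{chain}). Since $k$ has degree two in $t$, a given curve on $\cS$ arises from at most two multiples. Hence we obtain infinitely many distinct rational curves on $\cS$. Their union is Zariski dense, as $\cS$ is irreducible (Remark \ref{k3}). Their images in $\Proj^5$ are distinct by the last part of Lemma \ref{nontriv}.

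Now take any real point of $\cS$ with $q\neq0$. Permutations and even sign changes of the $x_i$ preserve $\cS$, and $x_1x_2x_3>1$. So we may assume that
$$
(x_1,x_2,x_3)=(-x,-y,z),\qquad 0<x\leq y\leq z .
$$
We claim that $x>2$. From (\ref{surf}),
$$
2-x^2=(y-z)^2+(2-x)yz .
$$
This rules out $x=2$. If $x<2$, then $yz>1/x$ gives $2-x^2>(2-x)/x$, that is, $(x-1)^2(x+2)<0$, which is impossible. So $x>2$.

It follows that $q^2=x^2+y^2+z^2-3>z^2$. On the other hand, $kq=z-x-y+1$ lies between $1-x$ and $z-3$, so $|kq|<z$. Thus $|k|<1$. By Lemma \ref{fibre}, our point comes via (\ref{back}) from a real point $(w_1,w_2)$ of $\cC_k$. The map (\ref{back}) is continuous in $(k,w_1,w_2)$ there, since $P(w_1)=q^{-1}D(w_1)$ and $P,D$ have no common root.

The curve $\cC_k$ is smooth, so by the implicit function theorem every curve $\cC_{k'}$ with $k'$ near $k$ has a real point near $(w_1,w_2)$. Rational points are dense on the unit circle, so we can take $k'=k(t)$ with $t\in\Q$ outside the finite set in Lemma \ref{nontors}. By Lemma \ref{real}, translation by $\cP$ is then an irrational rotation of the circle $\cC_{k'}(\R)$, and the rational points $n\cP$ are dense in it. Applying (\ref{back}) gives rational points of $\cS$ arbitrarily close to the given point.
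\end{proof}

\section{Other quartic forms}

Suppose that a binary quartic form over $\Q$ has non-zero discriminant and two rational linear factors. After a linear change of variables, it is a constant multiple of $mn(m^2+\al mn+\be n^2)$ with $\be\neq0$. Proposition \ref{orbit} gives a parametric chain for such a form whenever the conic (\ref{conic}) has a rational point. We check that this chain does not merely reflect automorphisms of the form.

\begin{thm}\label{general}
Let $F=mn(m^2+\al mn+\be n^2)$, where $\al\in\Q$ and $\be\neq0$ is a sum of two rational squares. Then (\ref{Fchain}) has a solution in $\Z[t]$ in which no pair $(m_j,n_j)$ is the image of another pair under a matrix in $\mathrm{GL}_2(\C)$.
\end{thm}

\begin{proof}
The hypothesis on $\be$ gives $K\cong\Q(t)$. Take the solution in Proposition \ref{orbit}; clearing denominators does not affect the assertion. By (\ref{asym}), the third pair has a double pole at a point where the other two pairs have only simple poles. So it is not related to either of them by a constant invertible matrix.

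Suppose then that $m_2=\lambda m_1+\lambda'n_1$ for constants $\lambda,\lambda'$. The conic has two complex points with $c=s$. At one of them at least we have $g(c)\neq0$, since $g(c)+g(-c)=3\be$ there. At that point $(d_0,d_1,d_2)=R_1\,(-1,-1,2)$ with $R_1\neq0$, so $w_1=w_2=c$ by (\ref{wl}). By (\ref{mnw}), the functions $m_1,m_2$ are regular there, while $n_1$ has a pole. Hence $\lambda'=0$.

Interchanging $c$ and $s$ swaps $d_0$ with $d_1$ and fixes $d_2$, so it swaps $m_1$ with $m_2$. Therefore $\lambda^2=1$. But (\ref{asym}) gives $\lambda=-2$, a contradiction.
\end{proof}

\section{Conclusions}

We have shown that three equal differences of fourth powers can be parametrized by polynomials, and in infinitely many ways. Requiring the three representations to be collinear on a cubic cuts out a K3 surface in the threefold (\ref{chain}). On this surface the problem becomes that of splitting a fibre of a function of degree three. The fibre over $q=\infty$ splits over a conic, and although it gives only degenerate solutions, the group law turns it into nontrivial ones.

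Several questions remain. We do not know whether 44 is the least degree of a parametric solution of (\ref{chain}), and Corollary \ref{even} gives only an upper bound for the least even degree asked for in \cite{cz}. We also do not know whether all but finitely many primitive nontrivial solutions of (\ref{chain}) come from $\cS$, up to the obvious symmetries. Our method gives no chain of four equal differences. Finally, it relies on the quartic form having rational linear factors, so it does not reach the well-known question of whether an integer can be a sum of two fourth powers in three ways \cite{guy}.

\begin{thebibliography}{99}

\bibitem{bt} F.A. Bogomolov and Yu. Tschinkel, Density of rational points on Enriques surfaces, Math. Res. Lett. 5 (1998), 623--628.

\bibitem{choudhry} A. Choudhry, Two pairs of biquadrates with equal sums, Integers 23 (2023), \#A53.

\bibitem{cz} A. Choudhry and A. Shamsi Zargar, The diophantine equation $x^4+y^4=z^4+w^4$, arXiv:2403.19694.

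\bibitem{cw} A. Choudhry and J. Wr\'oblewski, Quartic diophantine chains, Acta Arith. 128 (2007), 339--348.

\bibitem{dickson} L.E. Dickson, History of the Theory of Numbers, Vol. II, Carnegie Institution of Washington, 1920.

\bibitem{guy} R.K. Guy, Unsolved Problems in Number Theory, 3rd edition, Springer, 2004.

\bibitem{lander} L.J. Lander, Geometric aspects of Diophantine equations involving equal sums of like powers, Amer. Math. Monthly 75 (1968), 1061--1073.

\bibitem{mazur} B. Mazur, Modular curves and the Eisenstein ideal, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{qrt} G.R.W. Quispel, J.A.G. Roberts and C.J. Thompson, Integrable mappings and soliton equations, Phys. Lett. A 126 (1988), 419--421.

\bibitem{ss} H. Shabani-Solt and A. Sarlak, On the rational parametric solution of diagonal quartic varieties, arXiv:2308.11872.

\bibitem{silverman} J.H. Silverman, The Arithmetic of Elliptic Curves, 2nd edition, Springer, 2009.

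\bibitem{zajta} A.J. Zajta, Solutions of the Diophantine equation $A^4+B^4=C^4+D^4$, Math. Comp. 41 (1983), 635--659.

\end{thebibliography}

\end{document}
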